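\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathfrak K}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bd}{\mathbf d}
\newcommand{\U}{\mathbf U}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}

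\begin{document}
\title[Blocks of integrable representations]{Blocks of integrable representations of quantum affine and toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the category $\I^{fin}$ of integrable representations with finite dimensional weight spaces of an affine Lie algebra, and of its quantum and toroidal relatives. Let $\g$ be a simple Lie algebra with weight lattice $P$ and root lattice $Q$. For simply laced $\g$, Chari and Greenstein \cite{CG2} proved that the level zero blocks for the untwisted affine algebra correspond to the $\C^\times$-orbits of finitely supported functions $\C^\times\to P/Q$. Their hypothesis on $\g$ serves only to control the dimension of Weyl modules. That dimension is known in all types (see \cite[\S1]{CG2} and \cite{Na}), so we regard the untwisted affine case as settled.

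Much more is known for the category $\F$ of finite dimensional representations. Its blocks were found for loop algebras in \cite{CM1,Se}, for current and multiloop algebras in \cite{Ko1,NS}, and for quantum affine algebras in \cite{EM,CM2,KKOP}. On the graded side, the closest later work known to us is that of Khandai \cite{Kh} on untwisted toroidal algebras. She remarks that the method of \cite{CG2} carries over when the centre acts trivially, and she studies the blocks of positive level for modules of finite length and simply laced $\g$.

We determine the blocks of $\I^{fin}$ in three situations. The first is level zero for a quantum affine algebra of any type, twisted or not. The blocks are the orbits of the spectral parameter shifts on the lattice of Kashiwara, Kim, Oh and Park (Theorem~\ref{quantum}).

The second is level zero for twisted toroidal Lie algebras in any number of variables. These include all affine Lie algebras and the universal central extensions of all centreless Lie tori which are finitely generated over their centroid. Here the statement suggested by \cite{CG2} is false in general. When inner automorphisms take part in the twisting, spectral characters have to be replaced by the irreducible representations of a certain central extension of a finite group (Theorem~\ref{twisted}).

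The third is non-zero level for untwisted toroidal algebras, for every $\g$ and without any assumption on the length (Theorem~\ref{level}). The invariant attached to a point of the torus is a class in $P/Q$ if the level at that point is at least two. If the level there is one, it is the highest weight itself, which is a finer invariant when $\g$ is not simply laced. Theorems~\ref{twisted} and~\ref{level} together give the blocks of all integrable modules with finite dimensional weight spaces over any untwisted toroidal algebra in two or more variables. Twisted toroidal algebras of non-zero level are not treated.

The level zero results rest on a statement about finitely generated graded algebras (Theorem~\ref{transfer}), whose proof does not use Weyl modules. Its hypotheses are verified in Section~\ref{Fin}, and it is applied in Section~\ref{Zero}. Section~\ref{Pos} deals with non-zero level. The plan of passing from $\F$ to $\I^{fin}$ by the loop functor is that of \cite{CG2}. The simple objects were classified in \cite{C,CG1,R2,P}, apart from the twisted quantum case; we include short proofs of what we need about them.

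\section{Preliminaries}

\subsection{}\label{blocks}
Let $\mathcal C$ be a category of modules closed under subquotients and finite direct sums. \emph{Linking} is the equivalence relation on isomorphism classes of simple objects generated by the pairs $S,S'$ with $\Ext^1_{\mathcal C}(S',S)\ne0$. A \emph{constituent} is a simple subquotient, and an object is \emph{pure} if all its constituents are linked. If every object is a direct sum of pure submodules, we say that $\mathcal C$ has a block decomposition. Its \emph{blocks} are then the full subcategories of pure objects attached to the linking classes. For the category of \cite{CG2} this agrees with the definition used there.

\begin{lem}
Suppose that $M\in\mathcal C$ has finite length, or that it has finite dimensional homogeneous components for some grading and a finite filtration with semisimple quotients. Then $M$ is a direct sum of pure submodules.
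\end{lem}
\begin{proof}
A semisimple module of either kind is both the sum and the (graded) product of its simple summands. Hence an extension between two such modules splits as soon as the induced extensions between their simple summands split. By induction on the lengths of the filtrations, $\Ext^1_{\mathcal C}(N',N)=0$ for modules $N,N'$ as in the lemma if no constituent of $N$ is linked to one of $N'$. A second induction shows that $M$ is the direct sum of its maximal pure submodules.
\end{proof}

\subsection{}\label{loop}
Let $\bk$ be an algebraically closed field of characteristic zero, $\Lambda=\Z^n$ and $T=(\bk^\times)^n$. Let $R$ be a $\Lambda$-graded $\bk$-algebra. For $z\in T$, let $\tau_z$ be the automorphism which multiplies $R_m$ by $z^m$. We write $\Hom_{gr}$ and $\Ext_{gr}$ for the category of graded $R$-modules and maps of degree zero.

Fix a finite subgroup $H\subset T$, and set
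$$\Lambda_H=\{m\in\Lambda: h^m=1\text{ for all }h\in H\},\qquad B=\bk[t^m:m\in\Lambda_H],\qquad R_H=R\rtimes H.$$
An $R_H$-module is the same as a $\Lambda/\Lambda_H$-graded $R$-module, so every graded module is one. For an $R_H$-module $V$, let $\tau_zV$ be its pull-back by $\tau_z$, with the action of $H$ unchanged. The \emph{stabilizer} $\{z:\tau_zV\cong V\}$ of $V$ contains $H$. Define a graded module by
$$L(V)=\bigoplus_{m\in\Lambda}V_{\overline m}\otimes t^m,\qquad r(v\otimes t^m)=rv\otimes t^{m+a}\quad(r\in R_a).$$
The ring $B$ acts on $L(V)$ and commutes with $R_H$. Let $\m_z\subset B$ be the ideal generated by the $t^m-z^m$. The following facts are immediate.
\begin{enumerate}[(L1)]
\item $L$ is exact, and $\Hom_{gr}(M,L(V))=\Hom_{R_H}(M,V)$.
\item $L(V)/\m_zL(V)\cong\tau_zV$ and $L(\tau_zV)\cong L(V)$.
\item The graded $B$-stable submodules of $L(V)$ are the $L(V_1)$, where $V_1$ is a submodule of $V$.
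\end{enumerate}

\subsection{}\label{tor}
Let $\g$ be a complex finite dimensional simple Lie algebra with Cartan subalgebra $\h$, root system $\Phi$, highest root $\theta$ and set of dominant weights $P^+$. Normalize the invariant form by $(\theta,\theta)=2$. For a commutative algebra $A$, let $\T(A)=(\g\otimes A)\oplus\Omega_A/dA$, where the second summand is central and
$$[x\otimes f,y\otimes g]=[x,y]\otimes fg+(x,y)\,\overline{g\,df}.$$
From now on $A=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $K_i=\overline{dt_i/t_i}$.

Let $\Gamma\subset T=(\C^\times)^n$ be a finite subgroup and $\sigma:\Gamma\to\operatorname{Aut}\g$ a homomorphism. We assume that $\g_0=\g^{\Gamma}$ is non-zero and semisimple, and we fix a Cartan subalgebra $\h_0$ of $\g_0$. By \cite{ABFP}, this covers the Lie tori mentioned in the introduction. Put
$$\cL=\{u\in\g\otimes A: u(\gamma x)=\sigma_\gamma u(x)\text{ for }\gamma\in\Gamma,\ x\in T\},\qquad \T=\cL\oplus\Omega_{A^\Gamma}/dA^\Gamma\subset\T(A).$$
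Thus $\cL=\bigoplus_m\g_{\overline m}\otimes t^m$, where the $\g_{\overline m}$ are the eigenspaces of $\Gamma$. The Lie algebra $\T$ is perfect, and it is generated by its non-zero $\h_0$-weight spaces because $\g$ is. It is also finitely generated. Indeed $\g=[\g,\g]$, so $\cL_m$ is spanned by brackets of elements of degrees near $m/2$, and any lift to $\T$ of a generating set of $\cL$ generates $\T$.

Let $R=\U(\T)/(K_1,\dots,K_n)$ and
$$H=\{\gamma\in\Gamma:\sigma_\gamma\text{ is inner}\}.$$
The level zero category $\I^{fin}$ consists of the graded $R$-modules $M=\bigoplus M_{\mu,m}$, with $\mu\in\h_0^*$ and $m\in\Lambda$, whose weight spaces $M_{\mu,m}$ are finite dimensional and on which the homogeneous elements of $\T$ of non-zero $\h_0$-weight are locally nilpotent. As in \cite{CG2}, allowing degrees in $\C^n$ only produces copies of this category. Let $\F$ be the category of finite dimensional $R_H$-modules.

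\subsection{}\label{qa}
Let $\hg$ be an affine Kac--Moody algebra of any type. We number its nodes $0,\dots,l$ as in \cite{KKOP}, so that $\alpha_0$ has coefficient $1$ in $\delta$. Let $\g_0$ be the simple subalgebra given by the nodes $1,\dots,l$. Take $\bk=\overline{\C(q)}$, $n=1$, $H=1$ and $R=U_q'(\hg)$, graded by $\deg e_0=-\deg f_0=1$, with the other generators in degree zero.

In this case $\I^{fin}$ is the category of integrable type one $U_q(\hg)$-modules of level zero with finite dimensional weight spaces and integral degrees. We again write $M=\bigoplus M_{\mu,m}$, where $\mu$ is a weight of $\g_0$. Let $\F$ be the category of finite dimensional $R$-modules of type one. It is closed under extensions, since $q$ is not a root of unity.

\section{The functor $L$ and blocks}

Keep the notation of \ref{loop}. Let $\F$ be a $T$-stable category of $R_H$-modules, and let $\I\supset L(\F)$ be a category of graded modules stable under degree shifts. Both are to be closed under subquotients and finite direct sums. The objects of $\I$ must have finite dimensional homogeneous components, possibly after the grading is refined by weights. The goal of this section is the following result.

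\begin{thm}\label{transfer}
Suppose that $R$ is finitely generated, that $\F$ consists of finite dimensional modules and is closed under extensions, and that
\begin{enumerate}[\rm(a)]
\item each object of $\I$ has a finite filtration with semisimple quotients;
\item each simple object of $\I$ has a non-zero $R_H$-module quotient in $\F$;
\item each block of $\F$ contains a module with stabilizer $H$.
\end{enumerate}
Then $\I$ has a block decomposition, and $L$ induces a bijection from the set of $T$-orbits of blocks of $\F$ onto the set of blocks of $\I$.
\end{thm}

\subsection{}\label{link}
The first step does not use the hypotheses of the theorem and will be needed again in Section~\ref{Pos}. Its part (i) is familiar in the theory of loop modules (cf.~\cite{CG1,BL}).

\begin{prop}
Assume that $L(V)$ has a simple submodule for every simple $V\in\F$. Let $V,V'\in\F$ be simple.
\begin{enumerate}[\rm(i)]
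\item $L(V)$ is semisimple, and its simple summands form one orbit under shifts by $\Lambda_H$, up to isomorphism.
\item If $V$ and $V'$ are linked, then each simple summand of $L(V)$ is linked to one of $L(V')$.
\item Suppose that some $E\in\F$ of finite length, whose constituents are linked to $V$, has stabilizer $H$. Then all simple summands of $L(V)$ are linked.
\end{enumerate}
\end{prop}
\begin{proof}
If $S\subset L(V)$ is simple, then $\sum_{m\in\Lambda_H}t^mS=L(V)$ by (L3). This proves (i).

For (ii), it suffices by (i) to take a non-split sequence $0\to V\to E\to V'\to0$ and to find one linked pair of summands. We may assume that $\Hom_{gr}(L(V'),L(V))=0$. A splitting of $L(E)\to L(V')$ would then be unique. It would therefore commute with $B$, and by (L2) it would split $E\to V'$. So $L(E)$ is non-split, and it induces a non-split extension between two simple summands, as in the proof of Lemma~\ref{blocks}.

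In (iii), the linking classes which occur in $L(E)$ form one $\Lambda_H$-orbit, by (i) and (ii). Identify this orbit with $\Lambda_H/\Lambda'$. By Lemma~\ref{blocks},
$$L(E)=\bigoplus_{c\in\Lambda_H/\Lambda'}L(E)^c,\qquad t^mL(E)^c=L(E)^{c+m}.$$
Let $z\in T$ be trivial on $\Lambda'$. The automorphism of $L(E)$ which acts on $L(E)^c$ by $z^{-c}$ carries $\m_1L(E)$ onto $\m_zL(E)$. Hence $E\cong\tau_zE$, and $z\in H$. As this holds for all such $z$, we get $\Lambda'=\Lambda_H$.
\end{proof}

\subsection{}\label{vanish}
\begin{prop}
Let $R$ be finitely generated, and let $V,V'$ be finite dimensional $R_H$-modules. If $\Hom_{R_H}(\tau_zV',V)=\Ext^1_{R_H}(\tau_zV',V)=0$ for all $z\in T$, then
$$\Hom_{gr}(L(V'),L(V))=\Ext^1_{gr}(L(V'),L(V))=0.$$
\end{prop}
\begin{proof}
Choose an exact sequence $0\to N\to Y\to V'\to0$ of $R_H$-modules, where $Y$ is a finite direct sum of shifts of $R$. Then $Y$ is projective over $R_H$, and $L(Y)\cong Y\otimes B$ is a projective graded module. The module $N$ has finite codimension in a finitely generated module over a finitely generated algebra, so it is finitely generated. By (L3), $L(N)$ is finitely generated over $R_H\otimes B$. Consequently
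$$\phi:V^*\otimes_{R_H}L(N)\longrightarrow V^*\otimes_{R_H}L(Y)\cong(V^*\otimes_{R_H}Y)\otimes B$$
is a map of finitely generated $B$-modules with free target.

By (L2), the linear dual of the reduction of $\phi$ modulo $\m_z$ is the restriction map
$$\Hom_{R_H}(\tau_zY,V)\to\Hom_{R_H}(\tau_zN,V),$$
which is bijective by hypothesis. Every maximal ideal of $B$ is some $\m_z$, so $\phi$ is onto by Nakayama's lemma. It therefore splits. Its kernel is finitely generated with zero fibres, and so $\phi$ is bijective. By (L1), the dual of $\phi$ is $\Hom_{gr}(L(Y),L(V))\to\Hom_{gr}(L(N),L(V))$. The kernel and cokernel of this map are the two spaces in the statement.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{transfer}]
By (a) and Lemma~\ref{blocks}, $\I$ has a block decomposition, and Proposition~\ref{link} applies. By (c), for simple $V\in\F$ the module $L(V)$ lies in a single block of $\I$, which depends only on the block of $V$. By (L2) it depends only on the $T$-orbit of that block. By (b) and (L1), every simple object of $\I$ embeds in some $L(V)$ with $V$ simple, so the resulting map is onto. If the blocks of $V$ and $V'$ lie in different orbits, Proposition~\ref{vanish} shows that a summand of $L(V)$ is not isomorphic to a summand of $L(V')$ and has no non-split extension with one. Hence the map is injective.
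\end{proof}

\section{Finiteness in level zero}\label{Fin}

We now check (a) and (b) of Theorem~\ref{transfer} for the categories $\I^{fin}$ of \ref{tor} and \ref{qa}. In both cases it is clear that $L(\F)\subset\I^{fin}$. For $M\in\I^{fin}$ we write $M_\mu=\bigoplus_mM_{\mu,m}$ and $M_m=\bigoplus_\mu M_{\mu,m}$.

\subsection{}\label{filt}
Let $\Lambda_1=\Lambda_\Gamma$ in the toroidal case and $\Lambda_1=6\Z$ in the quantum case. If $\alpha$ is a root of $\g_0$ and $r\in\Lambda_1$, then $(\alpha,r)$ is a real root whose coroot agrees with $\alpha^\vee$ in level zero. Weyl group invariance and the theory of $\mathfrak{sl}_2$ give
\begin{gather}
\dim M_{\mu,m}=\dim M_{\mu,m+\mu(\alpha^\vee)r},\label{period}\\
M_{\mu,m}\ne0,\quad\mu(\alpha^\vee)>0\quad\Longrightarrow\quad M_{\mu-\alpha,m-r}\ne0.\label{string}
\end{gather}
The next argument adapts those of \cite{C,CG2}.

\begin{prop}
Let $M\in\I^{fin}$. Each $M_m$ is finite dimensional, only finitely many $M_\mu$ are non-zero, and $M$ has a finite filtration with semisimple quotients.
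\end{prop}
\begin{proof}
The space $M_m$ is a direct sum of simple finite dimensional modules for $\g_0$, or for $U_q(\g_0)$. Each summand has a minimal dominant weight among its weights, and there are finitely many minimal dominant weights. So $\dim M_m<\infty$. Fix representatives $m_j$ of $\Lambda/\Lambda_1$. By \eqref{string}, every non-zero weight of $M$ is the sum of a root of $\g_0$ and a weight of some $M_{m_j}$. This proves the second statement.

By \eqref{period}, there is now a subgroup $\Lambda_2$ of finite index which is a period of $m\mapsto\dim N_{\mu,m}$ for all $\mu\ne0$ and all subquotients $N$ of $M$. The integer
$$\ell(N)=\sum_{\mu\ne0}\ \sum_{m\in\Lambda/\Lambda_2}\dim N_{\mu,m}$$
is additive. If $\ell(N)=0$, then the elements of non-zero weight act by zero, and $N$ is a direct sum of shifts of the trivial module. If $\ell(M)>0$, choose a submodule $M'$ with $\ell(M')$ positive and minimal. We may take it to be generated by its components of non-zero weight. Let $M''\subset M'$ be the largest submodule with $\ell(M'')=0$. Then $M'/M''$ is simple, and we apply induction to $M/M'$.
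\end{proof}

\subsection{}\label{centre}
The vanishing of the centre on simple modules is known \cite{R2,P}. We use it in the following form.

\begin{lem}
Let $\Lambda_1\subset\Lambda$ have finite index, let $A_1=\C[t^m:m\in\Lambda_1]$, and let $h\in\h$ satisfy $(h,h)\ne0$. Let $N\neq 0$ be a graded module for $(h\otimes A_1)\oplus\Omega_{A_1}/dA_1$ with $\dim N_m$ bounded. Suppose that each homogeneous element of $\Omega_{A_1}/dA_1$ acts by zero or invertibly. Then all of them act by zero.
\end{lem}
\begin{proof}
The space $\Omega_{A_1}/dA_1$ is spanned by the elements $c(m,a)=\overline{t^{m-a}dt^a}$, which are additive in $a$. Suppose that $c=c(m,a)$ is invertible. The operators $x_j=h\otimes t^{ja}$ and $y_j=c^{-1}(h\otimes t^{m-ja})$ have degrees $ja$ and $-ja$, and $[x_j,y_j]=j(h,h)$. Let $\Lambda'$ be the group generated by the degrees of the invertible homogeneous elements of $\Omega_{A_1}/dA_1$.

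If $\Lambda'$ has rank $n$, then $N$ is free of finite rank over a Laurent polynomial ring generated by $n$ such elements and their inverses. Taking the trace of $[x_1,y_1]$ over this ring gives a contradiction.

Otherwise we may choose $a\notin\mathbf Q\Lambda'$. The remaining commutators among $x_1,y_1,x_2,y_2$ then vanish, because they involve central elements with degrees outside $\Lambda'$. So the second Weyl algebra acts on a non-zero space $\bigoplus_jN_{m_0+ja}$. Since $\dim N_m$ is bounded, a cyclic submodule has at most linear growth. This contradicts Bernstein's inequality.
\end{proof}

\subsection{}\label{simple}
\begin{prop}
Every simple object $S$ of $\I^{fin}$ has a non-zero quotient in $\F$.
\end{prop}
\begin{proof}
We may assume that $S$ is not a shift of the trivial module. Choose a total order on weights which is compatible with addition and makes the positive roots of $\g_0$ positive. The largest weight $\lambda$ of $S$ is dominant and non-zero. The space $S_\lambda$ is a simple graded module for the weight zero subalgebra $R_{[0]}$ of $R$, and its components have bounded dimension by \eqref{period}. A homogeneous $R_{[0]}$-endomorphism of $S_\lambda$ extends uniquely to $S$, since its graph generates the graph of an endomorphism.

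It suffices to find commuting homogeneous automorphisms $\xi_1,\dots,\xi_n$ of $S_\lambda$ with linearly independent degrees. Indeed, after passing to powers, their degrees lie in $\Lambda_H$. The module $S$ is then free of finite rank over $\bk[\xi_1^{\pm1},\dots,\xi_n^{\pm1}]$, and $S/\sum(\xi_i-1)S$ is the required quotient.

In the quantum case we use the Drinfeld realization \cite{B,D}. In level zero it gives $R=R^-R^0R^+$, where $R^0$ is commutative of weight zero and $R^\pm$ is generated by elements of weights $\pm\alpha_i$, $1\le i\le l$. Thus $R_{[0]}$ acts on $S_\lambda$ by commuting operators. By \eqref{period}, $S_\lambda$ is non-zero in infinitely many degrees. So some homogeneous element of non-zero degree acts non-trivially, and hence invertibly.

In the toroidal case, choose a positive root $\alpha$ of $\g_0$ with $p=\lambda(\alpha^\vee)>0$. By Lemma~\ref{centre}, with $h=\alpha^\vee$, the centre acts by zero. The algebra $R_{[0]}$ therefore acts on $S_\lambda$ through the weight zero part of $\cL$, in which $\alpha^\vee\otimes A^\Gamma$ is central. For $r\in\Lambda_\Gamma$, the operator $(x_\alpha\otimes t^r)^px_{-\alpha}^p$ is injective on $S_\lambda$, by the theory of $\mathfrak{sl}_2$. By the PBW theorem it acts there as an element of $\U(\alpha^\vee\otimes A^\Gamma)$ of degree $pr$. Letting $r$ run over a basis of $\Lambda_\Gamma$ gives the $\xi_i$.
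\end{proof}

\section{Blocks in level zero}\label{Zero}

It remains to describe the blocks of $\F$ and to check condition (c) of Theorem~\ref{transfer}.

\subsection{}
Consider first the quantum case. Let $\mathcal P$ be the free abelian group on the isomorphism classes of the fundamental modules $V_{i,a}=\tau_aV(\varpi_i)$, where $1\le i\le l$ and $a\in\bk^\times$. The simple objects of $\F$ are parametrized, $\bk^\times$-equivariantly, by the elements of $\mathcal P$ with non-negative coefficients. Let $\mathcal Q$ be generated by the sums $\sum_j[V_{i_j,a_j}]$ for which the trivial module is a constituent of $\bigotimes_jV_{i_j,a_j}$, and put $\mathcal W=\mathcal P/\mathcal Q$.

By \cite{KKOP}, sending a simple module to the class of its parameter identifies the set of blocks of $\F$ with $\mathcal W$. It is also shown there that $\mathcal W$ is a direct sum of copies of a simply laced root lattice.

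\begin{thm}\label{quantum}
For a quantum affine algebra of any type, $\I^{fin}$ has a block decomposition, and its blocks are parametrized by the $\bk^\times$-orbits in $\mathcal W$.
\end{thm}
\begin{proof}
There is a node $i$ for which the $V_{i,a}$, $a\in\bk^\times$, are pairwise non-isomorphic. Moreover $V_{i,a}^*\cong V_{i^*,pa}$ for a constant $p$ which is not a root of unity. For both facts see \cite[\S1.1]{KKOP}. In particular $[V_{i,a}]+[V_{i^*,pa}]\in\mathcal Q$.

Take the parameter of a simple module in a given block. Choose $a$ so that neither of these two classes occurs in it, and add a multiple of their sum which exceeds all its coefficients. The new simple module lies in the same block. An element $z$ of its stabilizer permutes the two classes. It cannot exchange them, because $p^2\ne1$, and so $z=1$. This proves (c), and Theorem~\ref{transfer} applies.
\end{proof}

\subsection{}\label{groupC}
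Consider now the situation of \ref{tor}. Let $G$ be the simply connected group of $\g$, and let $\mathbf G$ be the group of all functions $g:T\to G$ with $g(\gamma x)=\sigma_\gamma g(x)$. It is a product of copies of $G$ indexed by $T/\Gamma$. Let $\Xi$ be the group of finitely supported $\Gamma$-equivariant functions $T\to P/Q$. It is the group of those characters of the centre $Z(\mathbf G)$ which involve only finitely many factors. Set
$$C=\{(g,h)\in\mathbf G\times H:\operatorname{Ad}g(x)=\sigma_h\text{ for all }x\in T\}.$$
This is a central extension of $H$ by $Z(\mathbf G)$, and $T$ acts on it by translating the argument of $g$. Let $\Irr C$ be the set of classes of irreducible finite dimensional representations of $C$ on which $Z(\mathbf G)$ acts by an element of $\Xi$.

\begin{thm}\label{twisted}
For the twisted toroidal algebra $\T$, the level zero category $\I^{fin}$ has a block decomposition, and its blocks are parametrized by the $T$-orbits in $\Irr C$.
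\end{thm}
\begin{proof}
Since $\T$ is perfect, its centre acts by zero on the simple objects of $\F$. On an extension between two non-isomorphic simple objects it acts through maps from the quotient to the submodule, hence again by zero. So we may replace $\T$ by $\cL$ in computing the blocks of $\F$.

We recall the following from \cite{FKKS} and \cite[Corollary~6.7]{NS}. The simple finite dimensional $\cL$-modules are tensor products of evaluation modules. They are parametrized by the finitely supported equivariant functions $\pi:T\to P^+$. The blocks $\F_\chi$ of finite dimensional $\cL$-modules are indexed by $\chi=\pi\bmod Q\in\Xi$. Each finite dimensional $\cL$-module factors through $(\g\otimes A/J^p)^\Gamma$, where $J$ is the ideal of a finite $\Gamma$-stable set $F\subset T$.

The last Lie algebra contains the semisimple subalgebra $(\g\otimes\C^F)^\Gamma$. Integrating its action, we obtain a functorial action of $\mathbf G$ on finite dimensional $\cL$-modules. On $\F_\chi$ the centre $Z(\mathbf G)$ acts by $\chi$.

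Let $E$ be a finite dimensional $\cL\rtimes H$-module and let $(g,h)\in C$. Both $g$ and $h$ act on $(\g\otimes A/J^p)^\Gamma$ as $\sigma_h\otimes1$. Hence the operator $g^{-1}h$ on $E$ commutes with $\cL$, and therefore with $\mathbf G$. It follows that $(g,h)\mapsto g^{-1}h$ is a representation of $C$. It factors through a finite quotient, so
$$E=\bigoplus_{\rho\in\Irr C}E_\rho\otimes\rho^*,\qquad E_\rho\in\F_{\chi_\rho},$$
where $\chi_\rho$ is the character by which $Z(\mathbf G)$ acts in $\rho$. Conversely, for $V\in\F_{\chi_\rho}$, the space $V\otimes\rho^*$ is an $\cL\rtimes H$-module on which $h$ acts by $g\otimes\rho^*(g,h)$, for any lift $(g,h)\in C$. Thus the category of such modules is equivalent to $\bigoplus_\rho\F_{\chi_\rho}$, and its blocks are indexed by $\Irr C$. On $\tau_zE$ the element $g$ acts as $g(z\,\cdot)$ does on $E$. So the indexing respects $T$-orbits.

To prove (c), fix $\rho$ and a function $\pi$ with $\pi\equiv\chi_\rho\bmod Q$. Choose $\lambda\in P^+\cap Q$ which is fixed by no non-trivial diagram automorphism and is longer than all the values of $\pi$. Change $\pi$ on one $\Gamma$-orbit outside its support, so that it takes the value $\lambda$ at a point $x$. Let $V\in\F_{\chi_\rho}$ be the corresponding simple module. If $z$ stabilizes $V\otimes\rho^*$, then it fixes the new function. This forces $zx\in\Gamma x$ and $\sigma_z\lambda=\lambda$, so $z\in H$. Now apply Theorem~\ref{transfer}.
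\end{proof}

\begin{cor}
If $H=1$, the blocks are parametrized by $\Xi/T$. This applies to every affine Lie algebra and every untwisted toroidal algebra. In general, exactly $|H|$ blocks have spectral character $0$.
\end{cor}
\begin{proof}
If $H=1$, then $\Irr C=\Xi$. In general, the representations trivial on $Z(\mathbf G)$ are the characters of $H$, and $T$ fixes each of them.
\end{proof}

For example, take the Lie torus $\mathfrak{sl}_r(\C_\zeta)$, $r\ge2$, over the quantum torus in two variables with $\zeta$ of order $p$. Here $\g=\mathfrak{sl}_{rp}$ and $H=\Gamma=(\Z/p\Z)^2$. The shifts of the trivial module fall into $p^2$ different blocks.

\section{Blocks in non-zero level}\label{Pos}

In this section $\Gamma=1$, $\T=\T(A)$ and $n\ge2$. An integrable module is the direct sum of the joint eigenspaces of the $K_i$, and the eigenvalues are integers. Using the action of $GL_n(\Z)$, we bring a non-zero level to the form $K_1=\dots=K_{n-1}=0$, $K=K_n=k>0$. Let $\I^{fin}_k$ be the category of integrable $\Z^n$-graded modules of this level with finite dimensional weight spaces.

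Write $s=t_n$ and $A=A'[s^{\pm1}]$, and let $\bd=s\,\partial/\partial s$. Let $\hg'=\g[s^{\pm1}]\oplus\C K$ and $\hh'=\h\oplus\C K$. Denote by $e_i,f_i,h_i$ and $\omega_i$, $0\le i\le l$, the Chevalley generators and the fundamental weights of the affine algebra $\hg=\hg'\oplus\C\bd$. From now on a \emph{weight} is a weight of $\hh'\oplus\C\bd$. We use the notation of \ref{loop} with
$$\Lambda=\Z^{n-1},\qquad T=(\C^\times)^{n-1},\qquad H=1,\qquad R=\U(\T\rtimes\C\bd).$$

Identify $P_j=\{\mu\in P^+:\mu(\theta^\vee)\le j\}$ with the set of dominant weights of level $j$ modulo $\delta$. Let $X(\mu)$ be the simple module with highest weight $\mu$. Put
$$\Xi_0=P_0=\{0\},\qquad\Xi_1=P_1,\qquad\Xi_j=P/Q\quad(j\ge2),$$
and let $[\mu]\in\Xi_j$ be the image of $\mu\in P_j$. The maps $P_j\to\Xi_j$ are onto. Let $\Xi^{(k)}$ be the set of functions from $T$ to the disjoint union $\bigsqcup_j\Xi_j$ whose levels $j$ add up to $k$.

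\begin{thm}\label{level}
For every simple $\g$, every $n\ge2$ and every $k>0$, the category $\I^{fin}_k$ has a block decomposition. Its blocks are parametrized by the $T$-orbits in $\Xi^{(k)}$.
\end{thm}

For example, in type $C_l$ there are $l+1$ blocks of level one, although $|P/Q|=2$. The proof of the theorem occupies the remainder of the paper.

\subsection{}\label{inter}
Write $\mu'\to\mu$ if there is a non-zero $\hg'$-map $\g[s^{\pm1}]\otimes X(\mu')\to X(\mu)$. Such maps were studied in \cite{CP,TK,A}, and were used in \cite{Kh} for the present purpose in the simply laced case. The proposition below is related to Sawin's classification of fusion subcategories \cite{Sa}; we prove it directly.

\begin{prop}
\begin{enumerate}[\rm(i)]
\item If $\mu'\to\mu$, then $\mu$ and $\mu'$ have the same level and $[\mu]=[\mu']$.
\item Any two weights in $P_j$ with the same image in $\Xi_j$ are joined by a chain of arrows, in either direction, given by maps which are homogeneous for $\bd$.
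\end{enumerate}
\end{prop}
\begin{proof}
The presentation of $X(\mu')$ in \cite[Corollary~10.4]{Kac} shows that the space of $\widehat{\mathfrak n}^-$-coinvariants of $\g[s^{\pm1}]\otimes X(\mu')$ is
\begin{equation}\label{coinv}
\g[s^{\pm1}]\Big/\sum_{i=0}^l(\operatorname{ad}f_i)^{\mu'(h_i)+1}\g[s^{\pm1}].
\end{equation}

In (i), it is clear that the levels and the classes modulo $Q$ agree. It remains to show that there are no arrows in level one. For $\g=\mathfrak{sl}_2$ the space \eqref{coinv} is zero in level one, whereas $X(\mu)$ has non-zero coinvariants. For general $\g$, restrict a map $\phi$ to the affine $\mathfrak{sl}_2$ attached to $\theta$. Over this subalgebra $X(\mu)$ and $X(\mu')$ are direct sums of integrable highest weight modules of level one. Hence the submodule $\{u:\phi(u\otimes X(\mu'))=0\}$ of $\g[s^{\pm1}]$ contains $x_\theta[s^{\pm1}]$. It is therefore everything, and $\phi=0$.

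For (ii) we may assume that $j\ge2$. Put $\alpha_0=-\theta$. For $\alpha\in\Phi$, let $\varepsilon_i(\alpha)$ be the largest $a$ with $\alpha+a\alpha_i\in\Phi\cup\{0\}$. Suppose that
\begin{equation}\label{step}
\varepsilon_i(\alpha)\le\mu'(h_i),\qquad0\le i\le l.
\end{equation}
Then $x_\alpha$ has a non-zero image in \eqref{coinv}. This gives a non-zero homogeneous map from $\g[s^{\pm1}]\otimes X(\mu')$ to the dual Verma module of highest weight $\mu'+\alpha$. Its image is integrable, hence completely reducible, hence equal to the socle. So $\mu'\to\mu'+\alpha$.

Let $\approx$ be the equivalence relation generated by the steps \eqref{step}. It is preserved when a dominant weight is added to both sides. Call $\alpha$ \emph{plain} if it is an end of its $\alpha_i$-string for every $i$. In that case \eqref{step} says only that $\mu'+\alpha$ is dominant. Long roots and simple roots are plain. In types $B$, $C$ and $F$, a root which is not plain is the middle term of a three-term string along a short simple root, to which it is orthogonal.

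By \cite{St}, a weight in $P^+$ can be lowered to the minimal dominant weight of its class by subtracting positive roots one at a time within $P^+$. This process preserves $P_j$, so the simply laced case is done. In the other cases we use the notation of Bourbaki, except that $\alpha_2$ is the short simple root of $G_2$.

\emph{Type $B_l$, $l\ge3$.} The roots which are not plain are the $\pm\epsilon_a$ with $a<l$. For them \eqref{step} asks, in addition, that $\mu'(h_l)\ge1$. This holds for all dominant weights outside $Q$, so the preceding argument applies to that class. The dominant weights in $Q$ are partitions. If a partition has at least two rows, remove a box from each of the last two. If it is $(m)$ with $m\ge2$, replace it by $(m-1,1)$. These steps use long roots, stay in $P_j$, and end at $0$ or $\epsilon_1$ according to the parity of the size. The two parities are joined by the step $\alpha_l$ from $\epsilon_1+\dots+\epsilon_{l-1}\in P_2$.

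\emph{Type $C_l$, $l\ge2$.} All the $\omega_a$ have level one. The roots $\epsilon_a-\epsilon_b$ with $a<b$, $2\epsilon_a$, and $\epsilon_a+\epsilon_{a+1}$ give respectively
$$\omega_{a-1}+\omega_b\approx\omega_a+\omega_{b-1},\qquad2\omega_{a-1}\approx2\omega_a,\qquad\omega_{a-1}+\omega_a\approx\omega_a+\omega_{a+1}.$$
The first two roots are plain. For the third, the additional condition is $\mu'(h_a)\ge1$, which holds. So each $\omega_a+\omega_b$ is equivalent to $2\omega_0$ or to $\omega_0+\omega_1$.

\emph{Type $G_2$.} The roots $\theta$ and $\alpha_2$ give $2\omega_0\approx\omega_1\approx2\omega_2$. The highest short root has $(\varepsilon_0,\varepsilon_1,\varepsilon_2)=(1,0,1)$, and gives $\omega_0+\omega_2\approx2\omega_2$.

\emph{Type $F_4$.} Long roots give $2\omega_0\approx\omega_1\approx2\omega_4$ and $\omega_0+\omega_1\approx\omega_2$. The root $\alpha_4$ gives $\omega_3\approx2\omega_4$. The root $\frac12(\epsilon_1+\dots+\epsilon_4)$ is orthogonal to neither short simple root, and gives $\omega_0+\omega_4\approx\omega_3$.

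In the last three types, every weight in $P_j$ is thus equivalent to a sum of weights of level one. Replacing these two at a time, we arrive at $j\omega_0$ or, in type $C$, possibly at $(j-1)\omega_0+\omega_1$.
\end{proof}

\subsection{}\label{bound}
\begin{lem}
Let $M\in\I_k^{fin}$. For each weight $\mu$, the function $m\mapsto\dim M_{\mu,m}$ on $\Lambda$ has a period of finite index which depends only on $\mu$. For each $j$, the module $M$ has only finitely many weights with $\mu(\bd)\ge j$.
\end{lem}
\begin{proof}
Some $\mu(h_i)$ is non-zero, and $\mu(h_i)\Lambda$ is a period, as in \eqref{period}. If $\mu$ is dominant, then $k!\Lambda$ is a period. So every dominant weight of $M$ occurs in one of finitely many $M_m$. By \cite{R1}, an integrable $\hg$-module of positive level with finite dimensional weight spaces is a direct sum of modules $X(\mu)$. This applies to each $M_m$. The set $P_k$ is finite, and $\mu$ is a weight of $X(\mu+a\delta)$ for all $a\ge0$. Hence $M_m$ has only finitely many dominant weights with $\mu(\bd)\ge j$. It follows that only finitely many types $X(\mu)$ with $\mu(\bd)\ge j$ occur in $M$, and this gives the second statement.
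\end{proof}

\subsection{}\label{simples}
The signs of the roots of $\hg$ give a decomposition $\T=\T^-\oplus\T^0\oplus\T^+$. We have $\T^0=(\hh'\otimes A')\oplus\Omega_{A'}/dA'$, where $K\otimes b$ stands for $\overline{b\,ds/s}$.

Let $\pi:T\to\bigsqcup_jP_j$ be a function of total level $k$, and let $a\in\Z$. Let $V(\pi,a)=\bigotimes_xX(\pi(x))$, where $\T$ acts on the factor at $x$ by evaluating $A'$ at $x$, and $a$ is the largest eigenvalue of $\bd$. This module is simple. On its highest weight vector $\T^0$ acts by the character $\psi_\pi$ which vanishes on $\Omega_{A'}/dA'$ and satisfies
$$\psi_\pi(h\otimes b)=\sum_x\pi(x)(h)\,b(x).$$
Define $\chi_\pi\in\Xi^{(k)}$ by $\chi_\pi(x)=[\pi(x)]$. Let $\F$ be the category of weight modules of finite length whose constituents have the form $V(\pi,a)$ and on which $K_1,\dots,K_{n-1}$ vanish. Then $L(\F)\subset\I_k^{fin}$. The following is due to Eswara Rao \cite{R2}.

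\begin{prop}
Each $L(V(\pi,a))$ is semisimple, and each simple object $S$ of $\I_k^{fin}$ is a summand of one of them. The $T$-orbit of $\pi$ is determined by the annihilator in $\U(\hh'\otimes A')$ of the highest weight space of $S$.
\end{prop}
\begin{proof}
Let $V$ be a simple highest weight module on whose highest weight vector $\T^0$ acts by a character $\psi$. By (L1), every non-zero graded submodule of $L(V)$ meets the highest weight space $L(\C_\psi)$. So a simple graded $\T^0$-submodule of $L(\C_\psi)$ generates a simple submodule of $L(V)$. For $V=V(\pi,a)$ such a $\T^0$-submodule exists, by the periodicity in Lemma~\ref{bound}. Proposition~\ref{link}(i) now gives the first statement.

Let $\lambda$ be a maximal weight of $S$. Then $S_\lambda$ is a simple graded $\T^0$-module, and it determines $S$. By Lemmas~\ref{centre} and~\ref{bound}, $\Omega_{A'}/dA'$ acts on it by zero. So $S_\lambda$ is a shift of a graded quotient of the commutative algebra $\U(\hh'\otimes A')$ in which all non-zero homogeneous elements are invertible. This quotient is a Laurent polynomial ring, and its characters form one $T$-orbit. If $\psi$ is one of them, then $S_\lambda$ embeds in $L(\C_\psi)$, and so $S$ embeds in the corresponding $L(V)$.

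By (L1), $V$ is a quotient of $S$, and is therefore integrable. The highest weight of an integrable highest weight module over $\mathfrak{sl}_2\otimes A'$ is a finite sum of evaluations \cite{CFK}. Applying this at each node $i$, we get $\psi=\psi_\pi$ for some $\pi$.
\end{proof}

We write $\overline\chi(S)$ for the $T$-orbit of $\chi_\pi$.

\subsection{}\label{weyl}
Let $\lambda$ be the highest weight of $V(\pi,a)$. The local Weyl module $W$ is generated by a vector $w$ of weight $\lambda$, subject to the relations
$$\T^+w=0,\qquad uw=\psi_\pi(u)w\quad(u\in\T^0),\qquad f_i^{\lambda(h_i)+1}w=0\quad(0\le i\le l).$$
Its weights are bounded above and invariant under the Weyl group of $\hg$, so it is integrable. The first part of the next proof follows the known proofs that its weight spaces are finite dimensional \cite{CL,Ko2}.

\begin{prop}
There is a filtration $W=W^0\supset W^1\supset\cdots$ with the following properties. For each weight $\mu$ we have $W^j_\mu=0$ for large $j$. Each $W^j/W^{j+1}$ is a direct sum of modules $V(\pi',a')$ with $\chi_{\pi'}=\chi_\pi$.
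\end{prop}
\begin{proof}
Let $J\subset A'$ be the ideal of the set $F$ of points where $\pi$ has positive level. Let $\K_p$ be the kernel of $\T\to\T(A/J^pA)$. Then $\mathfrak s=\T/\K_1$ is the direct sum of copies of $\hg'$ indexed by $F$. We set $W^j=\K_1^jW$.

We claim that for each positive root $\gamma$ of $\hg$ we have $(\K_p)_{-\gamma}w=0$ for large $p$. Let $b\in J$ and $c=\lambda(h_i)$. By Garland's identity \cite{G}, the vector $0=(e_i\otimes b)^cf_i^{c+1}w$ is a non-zero multiple of $(f_i\otimes b^c)w$. The set of $b'\in A'$ with $(f_i\otimes b')w=0$ is an ideal, so it contains a power of $J$. Taking brackets gives the claim for all real roots.

Now let $\gamma=r\delta$, and let $\alpha\in\Phi$ be positive. For $p$ large and $f,g\in J^p$, the vector $w$ is killed by
$$[x_{-\alpha}\otimes f,\ x_\alpha\otimes s^{-r}g]=-\alpha^\vee\otimes s^{-r}fg+(x_\alpha,x_{-\alpha})\,\overline{s^{-r}g\,df}.$$
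Comparing the pairs $(bf,g)$ and $(f,bg)$ for $b\in A'$, we see that $\overline{s^{-r}J^{2p}\Omega_{A'}}$ kills $w$. Hence so does $\h\otimes s^{-r}J^{3p}$. Since
$$(\K_p)_{-r\delta}\subset(\h\otimes s^{-r}J^p)+\overline{s^{-r}J^{p-1}\Omega_{A'}}$$
for every $p$, the claim follows.

Fix $\mu$. We have $\K_pW=\U(\T^-)(\K_p\cap\T^-)w$, so the claim gives $p$ with $(\K_pW)_\mu=0$. The ring $A'/J^p$ is a product of truncated polynomial rings. Thus $\T/\K_p$ is non-negatively graded, with degree zero part $\mathfrak s$ and positive part $\K_1/\K_p$, and its root spaces are finite dimensional. Its Verma module with highest weight $\psi_\pi$ is graded and has finite dimensional weight spaces. The image of this Verma module under $\K_1^j$ lies in degrees at least $j$. Since $W/\K_pW$ is a quotient of it, we get $W^j_\mu=0$ for large $j$.

Each $W^j/W^{j+1}$ is an integrable $\mathfrak s$-module whose weights are bounded above. By \cite[Theorem~10.7]{Kac}, it is a direct sum of modules $V(\pi',a')$. For $j=0$ it is $V(\pi,a)$. If $V''=V(\pi'',a'')$ is a summand of $W^{j+1}/W^{j+2}$, then there is a non-zero $\mathfrak s$-map
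$$\K_1/[\K_1,\K_1]\otimes V'\longrightarrow V''$$
for some summand $V'=V(\pi',a')$ of $W^j/W^{j+1}$. If some central element of $\T$ lying in $\K_1$ gives a non-zero map $V'\to V''$, then $\pi'=\pi''$. Otherwise the first factor may be replaced by
$$\g\otimes JA/J^2A=\bigoplus_{x\in F}\g[s^{\pm1}]\otimes\m_x/\m_x^2,$$
where $\m_x\subset A'$ is the ideal of $x$. Choose $x$ such that the map is non-zero on the corresponding summand. Restricting to the various copies of $\hg'$ gives $\pi'(y)=\pi''(y)$ for $y\ne x$, and $\pi'(x)\to\pi''(x)$. By Proposition~\ref{inter}(i), $\chi_{\pi'}=\chi_{\pi''}$, and we conclude by induction on $j$.
\end{proof}

\begin{cor}
Let $M\in\I_k^{fin}$ be generated by a simple graded $\T^0$-module $M_\lambda$ which is killed by $\T^+$. Then $\overline\chi$ is constant on the constituents of $M$.
\end{cor}
\begin{proof}
By Proposition~\ref{simples}, $M_\lambda$ is a direct summand of some $L(\C_{\psi_\pi})$. By (L3), $L(W)$ is the quotient of the module induced from $L(\C_{\psi_\pi})$ by the relations $f_i^{\lambda(h_i)+1}(w\otimes t^m)=0$. So $M$ is a quotient of $L(W)$. A constituent of $L(W)$ with highest weight $\mu$ is a constituent of $L(W/W^j)$ as soon as $W^j_\mu=0$. It is therefore a summand of some $L(V(\pi',a'))$ with $\chi_{\pi'}=\chi_\pi$.
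\end{proof}

\subsection{}\label{decomp}
To handle modules of infinite length we truncate the set of weights, in the spirit of \cite{DGK}.

\begin{prop}
Every $M\in\I_k^{fin}$ is a direct sum of submodules on whose constituents $\overline\chi$ is constant.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of weights of $M$ with $\mu(\bd)\ge j$. It is finite by Lemma~\ref{bound}. Consider the modules $N\in\I^{fin}_k$ whose weights are among those of $M$. The space $N_\Sigma=\bigoplus_{\mu\in\Sigma}N_\mu$ is a graded module for the matrix algebra $\bigoplus_{\mu,\nu\in\Sigma}R_{[\mu-\nu]}$, where $R_{[\beta]}$ is the part of $R$ of weight $\beta$. Every graded submodule $Y$ of $N_\Sigma$ equals $(RY)_\Sigma$. So the modules $N_\Sigma$ form a category closed under subquotients. They have finite length by Lemma~\ref{bound}. The simple ones are the $S_\Sigma$ with $S$ simple and $S_\Sigma\ne0$, and $S_\Sigma$ determines $S$.

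We show that a sequence $0\to S_\Sigma\to N_\Sigma\to S'_\Sigma\to0$ splits if $\overline\chi(S)\ne\overline\chi(S')$. Let $\lambda$ and $\lambda'$ be the highest weights of $S$ and $S'$. The Chevalley anti-involution of $\hg$ extends to $\T$, fixing $\hh'\otimes A'$ pointwise and acting by $-1$ on $\Omega_{A'}/dA'$. It defines a duality on $\I^{fin}_k$ which preserves weights and, by Proposition~\ref{simples}, preserves $\overline\chi$. We may therefore assume that $\lambda\not>\lambda'$. Then $\T^+N_{\lambda'}=0$.

We claim that $N_{\lambda'}$ contains a graded $\T^0$-submodule mapping isomorphically onto $S'_{\lambda'}$. This is clear if $\lambda\ne\lambda'$. If $\lambda=\lambda'$, then the annihilators of $S_\lambda$ and $S'_\lambda$ in $\U(\hh'\otimes A')$ are distinct maximal graded ideals. In particular there is no non-zero homogeneous map $S'_\lambda\to S_\lambda$, so $\Omega_{A'}/dA'$ acts by zero on $N_\lambda$. The claim then follows from the Chinese remainder theorem. By Corollary~\ref{weyl}, the submodule $N'\subset N$ generated by this subspace does not have $S$ as a constituent. So $N'_\Sigma$ splits the sequence.

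By Lemma~\ref{blocks}, $M_\Sigma$ is the direct sum of submodules indexed by the values of $\overline\chi$. This decomposition is unique, so it is compatible with decreasing $j$. Taking the union over $j$ gives the required decomposition of $M$.
\end{proof}

\subsection{}\label{ext}
\begin{proof}[Proof of Theorem~\ref{level}]
By Propositions~\ref{simples} and~\ref{decomp}, it remains to link all simple objects with a given value of $\overline\chi$. By (L2) and Proposition~\ref{link}, it suffices to prove two statements. First, $V(\pi,a)$ and $V(\pi',a')$ are linked in $\F$ whenever $\chi_\pi=\chi_{\pi'}$. Second, their linking class contains the constituents of a module with trivial stabilizer.

Keep the notation $F$, $J$ of \ref{weyl}. Fix $x\in F$ and a non-zero tangent vector $\partial$ to $T$ at $x$, and let $\eta^2=0$.

We begin with a construction of the kind used in \cite{FM,CM1}. The map $b\mapsto b(x)+\eta\,\partial b$ on $A'$, together with $s\mapsto s$, gives a homomorphism $\T\to\hg'\ltimes\eta\,\g[s^{\pm1}]$. A non-zero homogeneous map $\phi:\g[s^{\pm1}]\otimes X(\pi(x))\to X(\mu)$ makes $X(\pi(x))\oplus X(\mu)$ a module for the latter algebra, with $\eta u$ acting by $\phi(u\otimes\cdot)$. Tensor this module with the factors of $V(\pi,a)$ at the other points. The result is an extension in $\F$, and it does not split because $\g\otimes JA$ acts non-trivially. By Proposition~\ref{inter}(ii), we can change $\pi$ into $\pi'$ through such extensions, one point at a time. However, we have no control yet over $a$.

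Next, define $\kappa:A\to\C[s^{\pm1}][\eta]$ by $\kappa(s)=s$ and $\kappa(b)=b(x)+\eta s\,\partial b$ for $b\in A'$. The formulas
$$y\otimes f\mapsto y\otimes\kappa(f),\qquad\overline{g\,df}\mapsto\operatorname{Res}_{s=0}\Big(\kappa(g)\frac{d\kappa(f)}{ds}\Big)K$$
define a homomorphism $\T\to\hg'\otimes\C[\eta]$. It sends $K$ to $K$ and $K_1,\dots,K_{n-1}$ to zero, and it respects $\bd$ if $\eta$ is given degree $-1$. Pull back $X(\pi(x))\otimes\C[\eta]$ and tensor with the factors at the other points. We obtain an exact sequence in $\F$,
\begin{equation}\label{shift}
0\longrightarrow V(\pi,a-1)\longrightarrow E\longrightarrow V(\pi,a)\longrightarrow0.
\end{equation}
The largest ideal $I\subset A'$ such that $\g\otimes IA$ kills $E$ is $\{b\in J:\partial b=0\}$. Since $I\ne J$, the sequence does not split, and this completes the proof of the first statement. The ring $A'/I$ is non-reduced at $x$ and nowhere else. So the stabilizer of $E$ fixes $x$ and is trivial, which proves the second.
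\end{proof}

\begin{rem}
Only modules of length two were used for linking, so the same parametrization holds for the subcategory of modules of finite length. The introduction of \cite{Kh} states that for certain functions $\pi$, said to be of type~I, all constituents of an indecomposable module of finite length are isomorphic. If isomorphisms are required to respect all the gradings, this cannot hold, because of \eqref{shift}. For $n=2$ and $k=1$, the shifts by $\delta$ are also visible in Kodera's character formula for the local Weyl module \cite{Ko2}.
\end{rem}

\section*{List of notations}
\noindent
\begin{tabular}{p{2.1in}l}
$\Lambda$, $T$, $R_H$, $B$, $\tau_z$, $L$&\ref{loop}\\
$\cL$, $\T$, $\Gamma$, $H$, $K_i$&\ref{tor}\\
$\I^{fin}$, $\F$, $\g_0$&\ref{tor}, \ref{qa}\\
$\mathbf G$, $\Xi$, $C$&\ref{groupC}
\end{tabular}\hfill
\begin{tabular}{p{1.9in}l}
$\I_k^{fin}$, $P_j$, $\Xi^{(k)}$, $X(\mu)$&\S\ref{Pos}\\
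$\mu'\to\mu$&\ref{inter}\\
$V(\pi,a)$, $\chi_\pi$, $\overline\chi$&\ref{simples}\\
$W$, $J$, $\K_p$&\ref{weyl}
\end{tabular}

\end{document}
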